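\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=(\roman*),itemsep=0.5ex}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollaryC}{Corollary C}
\newtheorem*{theoremD}{Theorem D}
\newtheorem*{corollaryE}{Corollary E}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\U}{\mathcal U_{g,n}}
\newcommand{\cS}{\mathcal S}
\newcommand{\fP}{\mathfrak P}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Deletion--contraction in the Chow ring of graphically stable spaces}
\author{Claude}
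\date{Autonomous unpublished manuscript}

\begin{abstract}
Yang proved that $\psi$-class integrals on the graphically stable spaces $\Mb_{g,G}$ satisfy a deletion--contraction relation. We lift this relation to the Chow ring and extend it from $\psi$-monomials to arbitrary Chow classes. The extended relation is complete: the universal linear relations among integrals over the spaces $\Mb_{g,G}$ are exactly those among the chromatic symmetric functions in noncommuting variables. It follows that the Grothendieck class and the Chern numbers of the compactification depend only on Stanley's chromatic symmetric function of $G$. Finally, we prove Yang's conjecture on Reinke--Silversmith integrals. We obtain it as an identity of classes, in every genus, under a weaker hypothesis which in large genus is also necessary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

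Let $G$ be a graph with vertex set $V=\{1,\dots,n\}$. The graphically stable space $\Mb_{g,G}$ compactifies $\mathcal M_{g,n}$ by nodal curves on which two markings may coincide unless they are joined by an edge \cite{BB}. It is defined when $G$ is \emph{$g$-stable}, meaning that $g\ge1$ or that $G$ is not bipartite.

For an edge $e=ab$, we give the merged vertex of $G/e$ the name $a$. Write $\psi^k=\prod_i\psi_i^{k_i}$, and let $k/e$ be the exponent vector on $G/e$ whose entry at $a$ is $k_a+k_b-1$, the other entries being unchanged. The main theorem of Yang \cite[Theorem A]{Yang} states that
\begin{equation}\label{eq:yang}
\int_{\Mb_{g,G}}\psi^k=\int_{\Mb_{g,G-e}}\psi^k+\int_{\Mb_{g,G/e}}\psi^{k/e}\qquad\text{if }(k_a,k_b)\ne(0,0).
\end{equation}
If $(k_a,k_b)=(0,0)$, the last term is replaced by the integral of $\psi^k$ for the graph $G\odot e$, which is $G/e$ with $b$ attached to $a$ as a leaf. Yang's proof matches terms in a numerical wall-crossing formula. We give a geometric proof, which applies to all classes in all degrees.

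\subsection{Deletion--contraction for Chow classes}
For fixed $g$ and $n$, the spaces $\Mb_{g,G}$ are open substacks of a single smooth, non-separated Deligne--Mumford stack $\U$. For $\alpha\in A^*(\U)$, let $\alpha_G$ be its restriction to $\Mb_{g,G}$. Every Chow class on $\Mb_{g,G}$ has this form. The $\psi$-, $\kappa$- and $\lambda$-classes, the boundary classes and the Chern classes of the tangent bundle are all naturally defined on $\U$.

Put $G^\circ=(G\odot e)-e$, so that $b$ is isolated in $G^\circ$. There are morphisms
\[
\Mb_{g,G}\xrightarrow{\ \rho\ }\Mb_{g,G-e}\xleftarrow{\ \iota\ }\Mb_{g,G/e},\qquad
\Mb_{g,G\odot e}\xrightarrow{\ \pi\ }\Mb_{g,G/e}\xleftarrow{\ \pi^\circ\ }\Mb_{g,G^\circ}.
\]
Here $\rho$ is the reduction morphism, $\iota$ is the inclusion of the divisor $p_a=p_b$, and $\pi,\pi^\circ$ forget $p_b$.

\begin{theoremA}[Theorem \ref{thm:main}]
Suppose $G-e$ is $g$-stable. For every $\alpha\in A^*(\U)$ we have
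\begin{align*}
\psi_a\,\alpha_G&=\rho^*\big(\psi_a\,\alpha_{G-e}+\iota_*\iota^*\alpha_{G-e}\big)&&\text{in }A^*(\Mb_{g,G}),\\
\rho_*\alpha_G&=\alpha_{G-e}+\iota_*\big(\pi_*\alpha_{G\odot e}-\pi^\circ_*\alpha_{G^\circ}\big)&&\text{in }A^*(\Mb_{g,G-e}).
\end{align*}
\end{theoremA}

The two cases of Yang's theorem follow by taking a $\psi$-monomial for $\alpha$ and integrating. The first identity also holds in $K$-theory and for hypergraphs, and the latter case includes all Hassett spaces (Section \ref{sec:ext}).

\subsection{Classification of linear relations}
By the second identity, integration of any $\alpha$ annihilates the formal sum of graphs
\[
R(G,e):=G-(G-e)-(G\odot e)+G^\circ .
\]
There are no further universal relations. Let $Y_G$ be the chromatic symmetric function in noncommuting variables of Gebhard and Sagan \cite{GS}.

\begin{theoremB}[Theorem \ref{thm:rel}]
Let $G_1,\dots,G_r$ be $g$-stable graphs on $V$, and let $c_1,\dots,c_r\in\mathbb Z$. The following are equivalent.
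\begin{enumerate}
\item $\sum_jc_jY_{G_j}=0$.
\item $\sum_jc_j\int_{\Mb_{g,G_j}}\alpha_{G_j}=0$ for all $\alpha\in A^*(\U)$.
\item $\sum_jc_j\int_{\Mb_{h,G_j}}\psi^k=0$ for all $h\ge1$ and all $k$.
\item $\sum_jc_jG_j$ is an integer combination of sums $R(H,e)$ with $H-e$ a $g$-stable graph.
\end{enumerate}
\end{theoremB}

Yang also proves a three-term relation for the Grothendieck classes of the open loci $M_{g,G}$, and observes that it does not carry over to the compactifications \cite[Theorem D, Remark 3.3]{Yang}. The four-term relation does. Let $\overline M_{g,G}$ be the coarse space, and let $X_G$ be Stanley's chromatic symmetric function \cite{Sta}.

\begin{corollaryC}[Corollary \ref{cor:gro}]
If $G-e$ is $g$-stable, then in $K_0(\mathrm{Var}_{\mathbb C})$ we have
\[
[\overline M_{g,G}]-[\overline M_{g,G-e}]=[\overline M_{g,G\odot e}]-[\overline M_{g,G^\circ}].
\]
The class $[\overline M_{g,G}]$, and the Hodge and Chern numbers of $\Mb_{g,G}$, depend only on $g$ and $X_G$.
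\end{corollaryC}

\subsection{Comparison with Reinke--Silversmith classes}
Let $\theta_i\in A^1(\Mb_{g,n})$ be the pullback of $\psi_i$ along the map that remembers only $i$ and its neighbours. Reinke and Silversmith \cite{RS} expressed integrals of products of these classes, with all exponents equal to one, in terms of the chromatic polynomial. Yang conjectured that
\begin{equation}\label{eq:conj}
\int_{\Mb_{g,G}}\psi^k=\int_{\Mb_{g,n}}\prod_i\theta_i^{k_i}
\end{equation}
whenever $g\ge1$ and at most one $k_i$ is zero \cite[Conjecture I]{Yang}.

Call $C\subseteq V$ \emph{deficient} if it induces a connected subgraph and $\sum_{i\in C}k_i\le|C|-2$. If at most one $k_i$ is zero, there are no deficient sets. Let $\rho_G\colon\Mb_{g,n}\to\Mb_{g,G}$ be the reduction morphism.

\begin{theoremD}[Theorem \ref{thm:RS}]
Let $G$ be $g$-stable. If $g=0$, assume that each $i$ with $k_i>0$ has at least two neighbours, so that $\theta_i$ is defined. Consider the condition
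\begin{equation}\label{eq:star}\tag{$*$}
\text{each vertex $i$ with $k_i>0$ lies in, or has a neighbour in, every deficient set.}
\end{equation}
If \eqref{eq:star} holds, then $\rho_G^*\psi^k=\prod_i\theta_i^{k_i}$ in $A^*(\Mb_{g,n})$. In particular, Yang's conjecture is true. Conversely, if $g\ge2$ and $\sum_i\max(k_i-1,0)\le3g-3$, this identity implies \eqref{eq:star}.
\end{theoremD}

The numerical identity \eqref{eq:conj} can already fail with two zero exponents (Example \ref{ex:sharp}).

Now add a set $M$ of $m$ further markings that are never forgotten, where $2g-2+m\ge0$. Write $\Theta_G^k$ for the resulting class $\prod_{i\in V}\theta_i^{k_i}$ on $\Mb_{g,V\sqcup M}$. Reinke and Silversmith ask whether this class, with all $k_i=1$, satisfies a recursion like deletion--contraction \cite[\S1.7]{RS}.

\begin{corollaryE}[Corollary \ref{cor:RS}]
If $(G,k)$ has no deficient set, then for every edge $e=ab$ we have
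\[
\Theta_G^k=\Theta_{G-e}^k+\Big(\sum_{\{a,b\}\subseteq S\subseteq V}D_S\Big)\cdot\pi_b^*\Theta_{G/e}^{k/e}.
\]
Here $D_S$ is the divisor of curves with a rational tail marked by $S$, and $\pi_b$ forgets $p_b$.
\end{corollaryE}

\subsection{Relation to existing results}
\subsubsection{Wall-crossing}
The behaviour of $\psi$-classes under reduction morphisms was worked out for Hassett spaces by Alexeev--Guy \cite{AG} and Blankers--Cavalieri \cite{BC}, and adapted to graphs in \cite{BGL}. Lemma \ref{lem:pullback} comes from these papers. We use the numerical wall-crossing formula only for the implication (iii)$\Rightarrow$(i) of Theorem B and in Example \ref{ex:sharp}.

\subsubsection{Reinke--Silversmith type integrals}
For exponents equal to one, a recursion for $\Theta_G^k$ multiplied by the pullback of a point of $\Mb_{g,M}$ is proved in \cite[\S1.4]{RS}. Identity \eqref{eq:conj} was known in genus one with all $k_i=1$, and for edgeless graphs and complements of matchings \cite[\S2.4]{Yang}. Our vanishing lemma rests on a dimension count on rational tails, a standard device for such products; compare \cite{RS,BELL}.

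\subsubsection{Chromatic symmetric functions}
The sum $R(G,e)$ is the deletion--near-contraction relation of Aliste-Prieto, de Mier, Orellana and Zamora \cite{AMOZ}. The purely combinatorial equivalence (i)$\Leftrightarrow$(iv) in Theorem B is essentially Penaguiao's description of the kernel of $G\mapsto Y_G$ \cite{Pen}. We repeat his argument to check that it respects $g$-stability.

\subsection{Future directions}
The converse in Theorem D concerns classes in large genus. We do not determine all pairs $(G,k)$ for which the two numbers in \eqref{eq:conj} happen to agree. It would also be interesting to have a version of Theorem A for $g=0$ and $G-e$ bipartite, where the space $\Mb_{0,G-e}$ is not defined.

\subsection{Conventions}
We work over $\mathbb C$. Chow groups have rational coefficients \cite{Vis,Kre}. Graphs are simple and non-empty, and exponents are non-negative integers.

\section{Background}

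\subsection{Graph-theoretic background}
We write $N(i)$ for the set of neighbours of $i$, and put $N[i]=N(i)\cup\{i\}$ and $N[J]=\bigcup_{i\in J}N[i]$. For a vector $k$ indexed by $V$, put $k(S)=\sum_{i\in S}k_i$. A graph is $0$-stable exactly when $V$ is not a union of two independent sets. A $2$-colouring of $G/e$ gives one of $G-e$. Hence, if $G-e$ is $g$-stable, so are $G$, $G/e$, $G\odot e$ and $G^\circ$.

Let $\fP_G$ be the set of partitions of $V$ into independent sets, and let $l(P)$ be the number of blocks of $P$. We have
\[
Y_G=\sum_{P\in\fP_G}m_P,
\]
where the monomial symmetric functions $m_P$ in noncommuting variables are linearly independent \cite{GS}. Knowing $X_G$ is the same as knowing how many $P\in\fP_G$ have each list of block sizes \cite{Sta}. Let $K_P$ be the complete multipartite graph whose parts are the blocks of $P$. Then $Y_{K_P}=\sum_{Q\le P}m_Q$, summed over the refinements of $P$.

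\subsection{Graphically stable spaces}
Consider a connected nodal curve of genus $g$ with smooth markings $p_1,\dots,p_n$, not necessarily distinct. The classes of the relation $p_i=p_j$ on $V$ are its \emph{clusters}. A \emph{tail} is a connected subcurve of genus $0$ meeting the rest of the curve in one point, and an \emph{end} is an irreducible tail. The curve is \emph{$G$-stable} if
\begin{enumerate}
\item every smooth rational component with exactly two nodes carries a marking;
\item the marking set of each end is not independent;
\item each cluster is independent.
\end{enumerate}
For $g$-stable $G$, these open conditions define a smooth proper Deligne--Mumford stack $\Mb_{g,G}$ \cite[Theorem 4.18]{BB}. We let $\U$ be the union of these finitely many open substacks inside the stack of all such marked curves.

If $H\subseteq G$ is a $g$-stable spanning subgraph, contracting the maximal tails whose marking sets are independent in $H$ gives a proper birational morphism $\Mb_{g,G}\to\Mb_{g,H}$; see \cite[Theorem 6.3]{BB} and \cite[\S2.1]{New}. These reduction morphisms are compatible with composition, and each is the identity on the intersection of its source and target in $\U$. In particular $\rho_{G-e}=\rho\circ\rho_G$. We also have $\rho_{G*}\rho_G^*=\mathrm{id}$.

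The morphism $\iota$ doubles the marking $p_a$. It identifies $\Mb_{g,G/e}$ with the divisor $\Delta=\{p_a=p_b\}$ of $\Mb_{g,G-e}$, and $\iota^*\psi_a=\iota^*\psi_b=\psi_a$. The morphism $\pi^\circ$ is the universal curve, and $\pi^{\circ*}\psi_i=\psi_i$ for $i\ne b$ \cite[Propositions 1.10 and 1.11, Lemma 1.13]{Yang}. We define $\pi$ as the reduction $\Mb_{g,G\odot e}\to\Mb_{g,G^\circ}$ followed by $\pi^\circ$.

\subsection{Divisor classes}
Let $S\subseteq V$ have $|S|\ge2$. If $g=0$, suppose also that $|V\setminus S|\ge2$. The divisor $D_S$ is the image of the closed embedding
\[
\xi_S\colon\Mb_{0,S\cup\{\star\}}\times\Mb_{g,(V\setminus S)\cup\{\star\}}\longrightarrow\Mb_{g,n}.
\]
Sums of divisors $D_S$ always range over such sets. In genus zero, $D_S=D_{V\setminus S}$.

For $i\in A\subseteq V$ with $2g-2+|A|>0$, let $\psi_{i,A}$ be the pullback of $\psi_i$ from $\Mb_{g,A}$. Thus $\theta_i=\psi_{i,N[i]}$. We use the following standard facts \cite[Chapter XVII]{ACG}.
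\begin{enumerate}[label=(F\arabic*)]
\item $\psi_{i,A}=\psi_i-\sum_{S\cap A=\{i\}}D_S$.
\item If $S\cap T\ne\varnothing$ and $D_S$ meets $D_T$, then either $S$ and $T$ are nested, or $g=0$ and $S\cup T=V$. If $T\subsetneq S$, then $\xi_S^*D_T$ is the divisor $D_T$ of the first factor.
\item If $i\in S$ and $|A\cap S|\ge2$, then $\xi_S^*\psi_{i,A}$ is the class $\psi_{i,(A\cap S)\cup\{\star\}}$ of the first factor, with $\star$ omitted when $g=0$ and $A\subseteq S$. For $g\ge1$ and all other pairs $(i,A)$, it is a class $\psi_{i',A'}$ of the second factor, where $i'=\star$ if $i\in S$ and $i'=i$ otherwise.
\end{enumerate}

\begin{lemma}\label{lem:pullback}
Put $\psi_i^G:=\rho_G^*\psi_i$, and let $\Delta_{ij}$ be the divisor $p_i=p_j$ on $\Mb_{g,G}$. Then
\[
\psi_i^G=\psi_i-\sum_{\substack{i\in S\\ S\text{ independent}}}D_S,\qquad
\rho_G^*\Delta_{ij}=\sum_{\substack{i,j\in S\\ S\text{ independent}}}D_S.
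\]
\end{lemma}
\begin{proof}
Let $L_i$ be the cotangent line bundle. The differential of the contraction gives a map $\rho_G^*L_i\to L_i$, which vanishes exactly where $p_i$ lies on a contracted tail. Similarly, $\rho_G^{-1}(\Delta_{ij})$ is the locus where $p_i$ and $p_j$ lie on the same contracted tail. It remains to find the multiplicities. Near a general point of $D_S=\{t=0\}$, the contraction has the form $v=tz$, where $z$ is an affine coordinate on the tail and $v$ is a local coordinate on the other component. Both $dv/dz$ and $v(p_i)-v(p_j)$ vanish to order one in $t$.
\end{proof}

\section{Chow classes}

\subsection{Main result: deletion--contraction in the Chow ring}

\begin{theorem}[Theorem A]\label{thm:main}
Let $e=ab$ be an edge of $G$ such that $G-e$ is $g$-stable, and let $\alpha\in A^*(\U)$. Then
\begin{align}
\psi_a\,\alpha_G&=\rho^*\big(\psi_a\,\alpha_{G-e}+\iota_*\iota^*\alpha_{G-e}\big),\label{eq:pull}\\
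\rho_*\alpha_G&=\alpha_{G-e}+\iota_*\big(\pi_*\alpha_{G\odot e}-\pi^\circ_*\alpha_{G^\circ}\big).\label{eq:push}
\end{align}
\end{theorem}

\begin{remark}
If $(k_a,k_b)\ne(0,0)$, then \eqref{eq:pull}, applied at an endpoint with positive exponent, gives
\begin{equation}\label{eq:psi}
\psi^k=\rho^*\big(\psi^k+\iota_*\psi^{k/e}\big).
\end{equation}
This lifts \eqref{eq:yang}. If $\alpha=\psi^k$ with $k_b=0$, then $\alpha_{G^\circ}$ is pulled back along $\pi^\circ$, so $\pi^\circ_*\alpha_{G^\circ}=0$. Thus \eqref{eq:push} lifts the second case of Yang's theorem.

The push-forward in \eqref{eq:push} cannot be avoided. Take $g\ge1$, $n=3$, and let $e=12$ be the only edge. Then $\psi_3^G=\psi_3^{G-e}+D_{\{1,2,3\}}$, and the last divisor is contracted by $\rho_{G-e}$. So $\psi_3$ is not in the image of $\rho^*$.
\end{remark}

\subsubsection{A vanishing lemma}
The following lemma is used for both Theorem A and Theorem D. For $S\subseteq V$, let $S^+$ be the set of vertices of $S$ having a neighbour in $S$.

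\begin{lemma}\label{lem:vanish}
Let $G$ be $g$-stable and let $k$ be an exponent vector. Suppose that $D_S$ is defined, that $S$ is not independent, and that $S$ contains no deficient set. For each $j\in S^+$ choose $k_j$ divisor classes, each equal to $\psi_j^G$ or to some $\psi_{j,A}$ with $A\cap S=N[j]\cap S$. Then the product $\mu$ of all the chosen classes satisfies $\xi_S^*\mu=0$.
\end{lemma}

\begin{proof}
We use induction on $|S|$, and for fixed $S$ on the number of factors of the form $\psi_j^G$.

Suppose there are no such factors. Choose a connected component $C$ of the subgraph induced on $S$, with $|C|\ge2$. By (F3), the factors belonging to vertices of $C$ restrict to classes pulled back from $\Mb_{0,C\cup\{\star\}}$. This space has dimension $|C|-2$. There are $k(C)\ge|C|-1$ such factors, so their product vanishes.

Otherwise write $\mu=\psi_j^G\mu'$, and put $A=N[j]\cup(V\setminus S)$. The inner induction gives $\xi_S^*(\psi_{j,A}\,\mu')=0$. By (F1) and Lemma \ref{lem:pullback}, the class $\psi_j^G-\psi_{j,A}$ is a signed sum of divisors $D_T$ with $j\in T$, of two kinds. We show that $\xi_S^*(D_T\,\mu')=0$ for both.
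\begin{enumerate}
\item The set $T$ is not independent, $T\subseteq S$, and $T\cap N(j)=\varnothing$. Then $T\ne S$, since $j\in S^+$, and $T^+\subseteq S^+\setminus\{j\}$. So $\mu'$ contains all the factors that the lemma requires for $T$. The outer induction gives $\xi_T^*\mu'=0$, hence $D_T\,\mu'=0$.
\item The set $T$ is independent and $T\not\subseteq S$. It does not contain $S$ either. By (F2), $\xi_S^*D_T=0$ unless $g=0$ and $S\cup T=V$. In that case $D_T=D_{T'}$ with $T'=V\setminus T\subseteq S\setminus\{j\}$. Since $G$ is $0$-stable, $T'$ is not independent. The outer induction gives $D_{T'}\,\mu'=0$.\qedhere
\end{enumerate}
\end{proof}

\subsubsection{Locality}
Define reduced locally closed substacks of $\U$ by
\[
\mathcal T=\Mb_{g,G}\setminus\Mb_{g,G-e},\qquad \Delta=\Mb_{g,G-e}\setminus\Mb_{g,G}.
\]
The second is the divisor $p_a=p_b$ considered above, and $\rho(\mathcal T)\subseteq\Delta$.

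\begin{lemma}\label{lem:local}
The substacks $\mathcal T$ and $\Delta$, and the contraction performed by $\rho$ on each curve of $\mathcal T$, depend on $G$ only through $G/e$. In particular, they are the same for $G$ and for $G\odot e$.
\end{lemma}

\begin{proof}
Suppose $S$ contains both or neither of $a$ and $b$. Then $S$ is independent in $G-e$ if and only if $S\setminus\{b\}$ is independent in $G/e$. On a curve with $p_a=p_b$, all clusters and all marking sets of ends are of this kind. This proves the claim for $\Delta$.

A $G$-stable curve lies in $\mathcal T$ exactly when it has an end whose marking set is independent in $G-e$. That set must contain $a$ and $b$. Conversely, take a curve in $\U$ with an end whose marking set contains $a,b$ and is independent in $G-e$. It is $G$-stable exactly when $p_a\ne p_b$, the clusters off this end are independent, and the other ends have non-independent marking sets. The last two conditions involve only sets avoiding $a$ and $b$. This proves the claim for $\mathcal T$. Finally, a tail contracted by $\rho$ must contain the distinguished end, so its marking set contains $a$ and $b$.
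\end{proof}

\subsubsection{Proof of Theorem \ref{thm:main}}
\begin{proof}[Proof of \eqref{eq:pull}]
Let $\cS$ be the family of sets that contain $a,b$ and are independent in $G-e$. Put $\delta=\sum_{S\in\cS}D_S$. By Lemma \ref{lem:pullback},
\begin{equation}\label{eq:delta}
\delta=\rho_{G-e}^*\Delta,\qquad \psi_a^G=\psi_a^{G-e}+\delta.
\end{equation}
For $S\in\cS$, the only edge of $G$ inside $S$ is $e$. Apply Lemma \ref{lem:vanish} with exponent $1$ at $a$ and $0$ elsewhere. We obtain $\xi_S^*\psi_a^G=0$.

Regarded as morphisms to $\U$, the maps $\rho_G$ and $\rho_{G-e}$ agree away from $\bigcup_{S\in\cS}D_S$. By excision,
\[
\rho_G^*\alpha_G-\rho_{G-e}^*\alpha_{G-e}=\sum_{S\in\cS}\xi_{S*}\gamma_S
\]
for some classes $\gamma_S$. By the projection formula, $\psi_a^G$ annihilates the right-hand side. Using \eqref{eq:delta}, we get
\[
\rho_G^*(\psi_a\alpha_G)=\psi_a^G\cdot\rho_{G-e}^*\alpha_{G-e}=\rho_G^*\rho^*\big((\psi_a+\Delta)\,\alpha_{G-e}\big).
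\]
Now apply $\rho_{G*}$, and note that $\Delta\cdot\alpha_{G-e}=\iota_*\iota^*\alpha_{G-e}$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:push}]
By linearity we may take $\alpha=[Z]$, where $Z\subseteq\U$ is an integral closed substack with generic point $\eta$. Consider the cycle
\[
\zeta=\rho_*[Z\cap\Mb_{g,G}]-[Z\cap\Mb_{g,G-e}].
\]
If $\eta$ lies in both spaces or in neither, then $\zeta=0$. If $\eta\in\Delta$, then $\zeta=-[Z\cap\Delta]$. If $\eta\in\mathcal T$, then $\zeta=\rho_*[Z\cap\mathcal T]$. In every case $\zeta$ is a cycle on $\Delta\simeq\Mb_{g,G/e}$.

The push-forward of a cycle is determined by the induced map on complex points and their automorphism groups. So, by Lemma \ref{lem:local}, we get the same cycle $\zeta$ if we start from $G\odot e$. Writing $\rho'$ and $\iota'$ for the morphisms attached to $G\odot e$, we have
\[
\rho_*\alpha_G-\alpha_{G-e}=\iota_*\zeta,\qquad \rho'_*\alpha_{G\odot e}-\alpha_{G^\circ}=\iota'_*\zeta .
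\]
Since $\pi^\circ\iota'=\mathrm{id}$, applying $\pi^\circ_*$ to the second equation gives $\zeta=\pi_*\alpha_{G\odot e}-\pi_*^\circ\alpha_{G^\circ}$. Substitute this into the first.
\end{proof}

\subsection{Extensions: $K$-theory and hypergraphs}\label{sec:ext}

\begin{proposition}
In the setting of Theorem \ref{thm:main}, let $F$ be a vector bundle on $\U$. In the Grothendieck group of perfect complexes on $\Mb_{g,G}$, we have
\[
(L_a-1)F_G=\rho^*\big((L_a-1)F_{G-e}+\iota_*\iota^*F_{G-e}\big).
\]
\end{proposition}
\begin{proof}
Put $L=\rho_G^*L_a$. The proof of Lemma \ref{lem:pullback} gives $L(-\delta)\simeq\rho_{G-e}^*L_a$. By that proof and (F2), for $S\in\cS$ the bundle $\xi_S^*L$ is pulled back from $\Mb_{0,S\cup\{\star\}}$. Its first Chern class vanishes, so it is trivial. By localization and d\'evissage, $L-1$ annihilates every class that vanishes away from $\delta$. This applies to $\rho_G^*F_G-\rho_{G-e}^*F_{G-e}$ and to $1-\mathcal O(-\delta)$. Hence
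\[
(L-1)\,\rho_G^*F_G=(L-1)\,\mathcal O(-\delta)\,\rho_{G-e}^*F_{G-e}=\rho_{G-e}^*\big((L_a-1+\mathcal O_\Delta)F_{G-e}\big).
\]
Push forward, using $R\rho_{G*}\mathcal O=\mathcal O$.
\end{proof}

Now let $G$ be a \emph{hypergraph}: a family of subsets of $V$, called edges, each of size at least two and none contained in another. A set is independent if it contains no edge. Every simplicial complex with vertex set $V$ arises as such a family of independent sets. We call $G$ $g$-stable if $g\ge1$ or $V$ is not a union of two independent sets.

The stacks $\Mb_{g,G}$ are then the simplicially stable spaces of \cite{BB}. They lie in $\U$, because a $G$-stable curve with cluster partition $P$ is $K_P$-stable. Reduction morphisms exist as before, and the proof of Lemma \ref{lem:pullback} is unchanged. For an edge $e$, let $\iota$ be the inclusion of the locus $\Delta\subseteq\Mb_{g,G-e}$ where all markings in $e$ coincide. This locus is the space attached to the contraction of $e$.

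\begin{proposition}
Let $e$ be an edge of size $r$ in a hypergraph $G$, with $G-e$ $g$-stable. Let $k$ be supported on $e$, with $k(e)=r-1$. For all $\alpha\in A^*(\U)$,
\[
\psi^k\alpha_G=\rho^*\big(\psi^k\alpha_{G-e}+(-1)^r\iota_*\iota^*\alpha_{G-e}\big).
\]
\end{proposition}
\begin{proof}
Let $\cS$ consist of the sets containing $e$ that are independent in $G-e$, and put $\delta=\sum_{S\in\cS}D_S$. For $s\in e$, write $y_s=\psi_s^{G-e}$ and $x_s=\psi_s^G=y_s+\delta$. For $S\in\cS$, Lemma \ref{lem:pullback}, (F2) and the stability of $G-e$ give
\[
\xi_S^*x_s=\psi_s-\sum_{s\in T\subset S,\ e\not\subseteq T}D_T .
\]
Grouping the terms by $T\cap e$ shows that this is the pullback of $\psi_s-\sum_{s\in T\subsetneq e}D_T$ from $\Mb_{0,e\cup\{\star\}}$. That space has dimension $r-2$, so $\xi_S^*x^k=0$. As in the proof of \eqref{eq:pull}, it now suffices to show that $x^k-y^k=(-1)^r\rho_{G-e}^*[\Delta]$.

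Fix $a\in e$, and put $d_s=\rho_{G-e}^*\Delta_{as}$ for $s\in e\setminus\{a\}$. Then $\prod_sd_s=\rho_{G-e}^*[\Delta]$. We have $d_s-\delta=\rho_G^*\Delta_{as}$, and the divisors $\Delta_{as}$ have empty intersection in $\Mb_{g,G}$. So $\prod_s(\delta-d_s)=0$. On $\Delta$ we have $\psi_s=\psi_a=-\Delta_{as}$, and $\rho_{G-e}$ maps $\delta$ into $\Delta$. So $\delta y_s=\delta y_a=-\delta d_s$. Therefore
\[
x^k-y^k=(y_a+\delta)^{r-1}-y_a^{r-1}=\prod_s(\delta-d_s)-\prod_s(-d_s)=(-1)^r\prod_sd_s.\qedhere
\]
\end{proof}

\section{Linear relations}

\subsection{Main result: classification of linear relations}
Write $\langle\tau_{d_1}\cdots\tau_{d_l}\rangle_h=\int_{\Mb_{h,l}}\prod_i\psi_i^{d_i}$, which is zero by convention if some $d_i<0$. We need two known results. The first is the wall-crossing formula \cite{AG,BC}, in the form of \cite[Theorem 1.18]{Yang}:
\begin{equation}\label{eq:wall}
\int_{\Mb_{h,G}}\psi^k=\sum_{P\in\fP_G}(-1)^{n-l(P)}\Big\langle\prod_{B\in P}\tau_{k(B)-|B|+1}\Big\rangle_h .
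\end{equation}
The second is Aggarwal's theorem \cite[Theorem 1.5]{Agg}. For fixed $l$ and $h\to\infty$, uniformly in $d$ with $\sum_id_i=3h-3+l$,
\begin{equation}\label{eq:agg}
\langle\tau_{d_1}\cdots\tau_{d_l}\rangle_h=\frac{(6h+2l-5)!!}{24^h\,h!\,\prod_i(2d_i+1)!!}\,(1+o(1)).
\end{equation}

\begin{theorem}[Theorem B]\label{thm:rel}
For $g$-stable graphs $G_j$ on $V$ and integers $c_j$, conditions \textup{(i)--(iv)} of Theorem B are equivalent. The equivalence of \textup{(i)} and \textup{(ii)} also holds for hypergraphs, with $Y_G=\sum_{P\in\fP_G}m_P$.
\end{theorem}

\begin{proof}
Put $c_P=\sum_jc_j\one[P\in\fP_{G_j}]$. Condition (i) says that all $c_P$ vanish.

\emph{(i)$\Rightarrow$(ii).} Let $x$ be a complex point of $\U$. Let $P$ be its partition into clusters, and let $S_1,\dots,S_t$ be the marking sets of its ends. These are disjoint non-empty unions of clusters. For $I\subseteq\{1,\dots,t\}$, form $P_I$ from $P$ by making $S_i$ a single block for each $i\in I$. For any $g$-stable $G$,
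\[
\one[x\in\Mb_{g,G}]=\one[P\in\fP_G]\prod_{i=1}^t\big(1-\one[S_i\text{ independent}]\big)=\sum_I(-1)^{|I|}\one[P_I\in\fP_G].
\]
Hence (i) implies $\sum_jc_j\one[x\in\Mb_{g,G_j}]=0$.

Only the zero-dimensional part of $\alpha$ contributes to the integrals. It is a rational combination of classes $[x]$ of closed points, and
\begin{equation}\label{eq:point}
\int_{\Mb_{g,G}}[x]_G=\frac{\one[x\in\Mb_{g,G}]}{|\operatorname{Aut}(x)|}.
\end{equation}
This gives (ii).

\emph{(ii)$\Rightarrow$(i).} If $2g-2+l(P)\le0$, then $c_P=0$ by $g$-stability. Otherwise choose a smooth curve $x$ with cluster partition $P$. It is $K_P$-stable, so it lies in $\U$. It is $G$-stable exactly when $P\in\fP_G$. Taking $\alpha=[x]$ and using \eqref{eq:point} gives $c_P=0$.

These two steps apply without change to hypergraphs.

\emph{(i)$\Rightarrow$(iii).} Apply (i)$\Rightarrow$(ii) in genus $h$.

\emph{(iii)$\Rightarrow$(i).} For $u\in\mathbb R_{>0}^n$, put
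\[
H_P(u)=u(V)\log u(V)-\sum_{B\in P}u(B)\log u(B).
\]
These functions are real analytic and homogeneous of degree one. They are pairwise distinct, since for $i\ne j$ the derivative $\partial_i\partial_j\sum_Bu(B)\log u(B)$ is non-zero exactly when $i$ and $j$ lie in one block. So there is a positive integer vector $u$ at which the numbers $H_P(u)$ are pairwise distinct.

For a positive integer $t$, take $k_i=3tu_i+1$ and $h=t\,u(V)+1$. By \eqref{eq:wall} and (iii),
\[
\sum_P(-1)^{l(P)}c_P\,I_P(t)=0,\qquad\text{where }I_P(t)=24^h\,h!\,\Big\langle\prod_{B\in P}\tau_{3tu(B)+1}\Big\rangle_h .
\]
By \eqref{eq:agg} and Stirling's formula, $\log I_P(t)=3tH_P(u)+O(\log t)$. The $I_P$ thus have distinct exponential growth rates, and every $c_P$ vanishes.

\emph{(iv)$\Rightarrow$(i).} The difference $Y_{H-e}-Y_H$ is the sum of $m_P$ over those $P\in\fP_{H-e}$ in which $a$ and $b$ share a block. This depends only on $H/e$, which equals $(H\odot e)/e$. So $Y$ annihilates $R(H,e)$.

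\emph{(i)$\Rightarrow$(iv).} We follow \cite{Pen}. A $g$-stable graph $G$ that is not complete multipartite has an edge $bc$ and a third vertex $a$ adjacent to neither $b$ nor $c$. Put $e=ab$, $H_1=G+ab$ and $H_2=G+ab+ac$. Then $H_1/e=H_2/e$, so
\[
R(H_2,e)-R(H_1,e)=G-(G+ab)-(G+ac)+(G+ab+ac).
\]
The last three graphs contain $G$, so they are $g$-stable, and they have more edges than $G$. By induction, $\sum_jc_jG_j$ is congruent to an integer combination of graphs $K_P$ modulo the sums in (iv). The functions $Y_{K_P}$ are linearly independent, so (i) forces this combination to be zero.
\end{proof}

\subsection{Application: Grothendieck classes of the compactifications}
The coarse spaces are algebraic spaces of finite type. They have classes in $K_0(\mathrm{Var}_{\mathbb C})$ by stratification.

\begin{corollary}[Corollary C]\label{cor:gro}
The assignment $G\mapsto[\overline M_{g,G}]$ annihilates $R(G,e)$ whenever $G-e$ is $g$-stable. If $G$ and $H$ are $g$-stable and $X_G=X_H$, then $[\overline M_{g,G}]=[\overline M_{g,H}]$. Moreover, every $S_n$-invariant $\alpha\in A^*(\U)$ has the same integral over $\Mb_{g,G}$ and $\Mb_{g,H}$. In particular, the two stacks have the same Hodge numbers and the same Chern numbers.
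\end{corollary}

\begin{proof}
The difference $[\overline M_{g,G}]-[\overline M_{g,G-e}]$ is the class of the coarse space of $\mathcal T$ minus that of $\Delta$. So the first claim follows from Lemma \ref{lem:local}.

Let $f(G)$ be either $[\overline M_{g,G}]$ or the integral of an invariant class $\alpha$. Then $f$ is invariant under relabelling of vertices, and annihilates the sums $R$. For partitions with $2g-2+l(P)>0$, define $\phi(P)$ recursively by
\[
f(K_P)=\sum_{Q\le P}\phi(Q).
\]
Then $\phi(P)$ depends only on the block sizes of $P$. Each $m_P$ is an integer combination of the $Y_{K_Q}$ with $Q\le P$. So the implication (i)$\Rightarrow$(iv) of Theorem \ref{thm:rel} gives
\[
f(G)=\sum_{P\in\fP_G}\phi(P),
\]
which depends only on $X_G$. Finally, the rational cohomology of a smooth proper Deligne--Mumford stack is pure. Its Hodge numbers are therefore determined by the class of its coarse space.
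\end{proof}

\section{Reinke--Silversmith classes}

\subsection{Main result: comparison in the Chow ring}
For the converse part of Theorem D we use the positivity theorem of Brakensiek, Eur, Larson and Li \cite[Theorem A]{BELL}. It says that a product $\prod_{t=1}^{N-3}\psi_{i_t,A_t}$ on $\Mb_{0,N}$ has positive degree if and only if
\begin{equation}\label{eq:cerb}
\Big|\bigcup_{t\in I}A_t\Big|\ge|I|+3\qquad\text{for all non-empty }I\subseteq\{1,\dots,N-3\}.
\end{equation}

\begin{theorem}[Theorem D]\label{thm:RS}
Let $G$ be $g$-stable, and suppose $\theta_i$ is defined whenever $k_i>0$.
\begin{enumerate}
\item If \eqref{eq:star} holds, then $\rho_G^*\psi^k=\prod_i\theta_i^{k_i}$.
\item Suppose $g\ge2$ and $\sum_i\max(k_i-1,0)\le3g-3$. If \eqref{eq:star} fails, then these two classes are not even numerically equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of \textup{(i)}]
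Replace the factors $\psi_i^G$ by $\theta_i$ one at a time. The difference between the two classes becomes a sum of terms $(\psi_i^G-\theta_i)\mu$ with $k_i>0$. For each $j\ne i$, the product $\mu$ has $k_j$ factors, each equal to $\psi_j^G$ or $\theta_j$.

By (F1) and Lemma \ref{lem:pullback}, $\psi_i^G-\theta_i$ is the sum of the divisors $D_S$ such that $i\in S$, $S\cap N(i)=\varnothing$, and $S$ is not independent. For such a set, $i\notin S^+$. A deficient set is connected and has at least two vertices. So a deficient subset of $S$ would avoid $N[i]$, contradicting \eqref{eq:star}. Lemma \ref{lem:vanish} now gives $D_S\,\mu=0$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Choose $i$ with $k_i>0$ and a deficient set $C$ disjoint from $N[i]$, with $C$ minimal under inclusion. Removing from $C$ a leaf of a spanning tree leaves a connected set that is not deficient. Hence $k(C)=|C|-2$.

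Put $S=C\cup\{i\}$ and $W=(V\setminus S)\cup\{\star\}$. The first factor of $D_S$ has dimension $|C|-1$. By (F3),
\[
\xi_S^*\prod_j\theta_j^{k_j}=\beta\times\eta,\qquad
\beta=\prod_{j\in C}\psi_{j,(N[j]\cap C)\cup\{\star\}}^{k_j},\qquad
\eta=\prod_{j\in W}\eta_j^{k_j}.
\]
Here $k_\star:=k_i$, and each $\eta_j$ is a class of the form $\psi_{j,A_j}$ on $\Mb_{g,W}$. We show that $\beta$ and $\eta$ are numerically non-zero.

The class $\beta$ is pulled back from a class of top degree on $\Mb_{0,C\cup\{\star\}}$. We check that this degree is positive. This is clear if $|C|=2$. Otherwise, let $J\subseteq C$ be non-empty, and suppose $C\setminus J$ has $q\ge0$ connected components. None of them is deficient, so
\[
k(J)\le(|C|-2)-(|C\setminus J|-q)=|J|+q-2.
\]
Each component contains a neighbour of $J$, so $|N[J]\cap C|\ge|J|+q$. Thus $|(N[J]\cap C)\cup\{\star\}|\ge k(J)+3$, which gives \eqref{eq:cerb}. It follows that $\int\beta\beta'>0$ for an ample divisor $\beta'$ on the first factor.

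For $\eta$, the hypothesis on $g$ lets us choose integers $k'_j\ge\max(k_j,1)$ with $\sum_{j\in W}(k'_j-1)=3g-3$. Put $\eta'=\prod_j\eta_j^{k_j'-k_j}$. The $\psi$-classes on Deligne--Mumford spaces are nef \cite[Chapter XIV]{ACG}, and $\eta_j-\psi_{j,\{j\}}$ is effective by (F1). The class $\psi_1$ on $\Mb_{g,1}$ is also big, since $\langle\tau_{3g-2}\rangle_g=1/(24^gg!)$. Fix an ample class $H$ on $\Mb_g$. By Kodaira's lemma, there is a rational $\varepsilon>0$ such that every $\eta_j-\varepsilon H$ is effective. In a product of nef classes, replacing a factor by a nef class that is smaller by an effective divisor does not increase the degree. Therefore
\[
\int_{\Mb_{g,W}}\eta\eta'\ \ge\ \varepsilon^{3g-3}\int_{\Mb_{g,W}}H^{3g-3}\prod_{j\in W}\psi_{j,\{j\}}
\ =\ \varepsilon^{3g-3}(2g-2)^{|W|}\int_{\Mb_g}H^{3g-3}\ >\ 0.
\]
The equality is computed on the fibre power of the universal curve over $\Mb_g$. So $\prod_j\theta_j^{k_j}$ pairs positively with $\xi_{S*}(\beta'\times\eta')$.

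On the other hand, $S$ is not independent and $g>0$. By Lemma \ref{lem:pullback} and (F2), each $\xi_S^*\psi_j^G$ with $j\in S$ comes from the first factor. Since $k(S)\ge|C|-1$, the class $\xi_S^*\rho_G^*\psi^k$ is annihilated by $\beta'$. Hence $\rho_G^*\psi^k$ pairs to zero with $\xi_{S*}(\beta'\times\eta')$.
\end{proof}

Integrating part (i) proves \cite[Conjecture I]{Yang}.

\begin{example}\label{ex:sharp}
Let $g\ge1$, $n=3$ and $k=(0,0,3g)$, and put $c=1/(24^gg!)$. Suppose the only edge is $12$. Then $\theta_3^{3g}=0$, since $\dim\Mb_{g,1}=3g-2$. But \eqref{eq:wall} and the string equation give
\[
\int_{\Mb_{g,G}}\psi_3^{3g}=c-2c=-c.
\]
So \eqref{eq:conj} fails with two zero exponents.

Next let $G$ be the path with edges $12$ and $e=23$. The integral of $\theta_3^{3g}$ vanishes for both $G$ and $G-e$, for dimension reasons. The corresponding integral for $G/e$ is $\langle\tau_0\tau_{3g-1}\rangle_g=c$. Thus the condition $(k_a,k_b)\ne(0,0)$ alone does not imply deletion--contraction for the classes $\theta_i$.
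\end{example}

\subsection{Application: deletion--contraction on Deligne--Mumford spaces}
Let $M$ be a set of $m$ further markings with $2g-2+m\ge0$. For any graph $G$ on $V$, put
\[
\Theta_G^k=\prod_{i\in V}\psi_{i,N[i]\cup M}^{k_i}\in A^*(\Mb_{g,V\sqcup M}).
\]

\begin{corollary}[Corollary E]\label{cor:RS}
If $(G,k)$ has no deficient set and $e=ab$ is an edge, then
\[
\Theta_G^k=\Theta_{G-e}^k+\Big(\sum_{\{a,b\}\subseteq S\subseteq V}D_S\Big)\cdot\pi_b^*\Theta_{G/e}^{k/e}.
\]
\end{corollary}

\begin{proof}
Since $\{a,b\}$ is not deficient, $(k_a,k_b)\ne(0,0)$. The pair $(G-e,k)$ has no deficient set. Nor does $(G/e,k/e)$, because a deficient set for it would give one for $G$, after adding $b$ if it contains $a$.

Join each graph to the complete graph on $M$, and extend the exponents by zero. The resulting graphs are $g$-stable. Their deficient sets all meet $M$, so \eqref{eq:star} holds. We keep the same names for the reduction morphisms of the joined graphs. By Theorem \ref{thm:RS}, each of the three classes $\Theta$ is the pullback of the corresponding $\psi$-monomial. So \eqref{eq:psi} gives
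\[
\Theta_G^k-\Theta_{G-e}^k=\rho_{G-e}^*\iota_*\psi^{k/e}.
\]

Let $\cS$ be the family of subsets of $V$ that contain $a,b$ and are independent in $G-e$. Write $\psi^{k/e}=\iota^*\gamma$ for a $\psi$-monomial $\gamma$. By \eqref{eq:delta}, the right-hand side above is $\sum_{S\in\cS}D_S\cdot\rho_{G-e}^*\gamma$. On $D_S$ with $S\in\cS$, the morphism $\rho_{G-e}$ agrees with $\iota\circ\rho_{G/e}\circ\pi_b$, since forgetting $p_b$ affects only a tail that is contracted anyway. Hence
\[
\Theta_G^k-\Theta_{G-e}^k=\sum_{S\in\cS}D_S\cdot\pi_b^*\Theta_{G/e}^{k/e}.
\]

It remains to show that the other sets $S$ with $\{a,b\}\subseteq S\subseteq V$ contribute nothing. Such a set is not independent in $G^\circ$. The class $\pi_b^*\Theta_{G/e}^{k/e}$ is the class $\Theta$ of $G^\circ$, with exponent $0$ at the isolated vertex $b$. This pair has no deficient set. Lemma \ref{lem:vanish}, applied to the join of $G^\circ$ with the complete graph on $M$, gives $D_S\cdot\pi_b^*\Theta_{G/e}^{k/e}=0$.
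\end{proof}

Among the divisors in the sum, only $D_{\{a,b\}}$ dominates the target of $\pi_b$, and it is a section. Pushing forward therefore gives
\[
\pi_{b*}\Theta_G^k=\pi_{b*}\Theta_{G-e}^k+\Theta_{G/e}^{k/e}.
\]
For $M=\varnothing$, taking degrees proves the recursion of \cite[Conjecture 2.38]{Yang} whenever there is no deficient set, in particular under the hypothesis of Yang's Conjecture I. When all $k_i=1$ and $2g-2+m>0$, pairing with a point of $\Mb_{g,M}$ recovers the recursion of \cite{RS}.

\end{document}
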